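\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Cay{{\rm Cay}}
\newcommand{\ZZ}{\mathbb Z}

\title[Arc-transitive digraphs with blocks of given size]{A short construction of arc-transitive digraphs with blocks of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morgan, Poto\v{c}nik and Verret proved that every out-valency $k\geqslant 2$ and every block size $m$ occur together in some finite connected arc-transitive graph, and also in some such oriented digraph. We give a short proof, using the cyclic shift on a direct power of a cyclic or dihedral group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{arcs} of a digraph $\Gamma$ are ordered pairs of its vertices. We call $\Gamma$ a \emph{graph} if the reverse of an arc is always an arc, and an \emph{oriented digraph} if it never is. If a group $G$ of automorphisms of $\Gamma$ has one orbit on vertices and one on arcs, then $\Gamma$ is \emph{$G$-arc-transitive}. The number of arcs leaving a vertex is then a constant, the \emph{out-valency} (for a graph, the \emph{valency}). A \emph{block of imprimitivity} for $G$ is a part of a $G$-invariant partition of the vertex set. We give a new proof of the following result of Morgan, Poto\v{c}nik and Verret \cite[Theorem~1.1]{MPV}.

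\begin{theorem}
\label{main}
For all integers $k\geqslant 2$ and $m\geqslant 1$, there are
\begin{enumerate}
\item a finite connected $L$-arc-transitive oriented digraph of out-valency $k$, and
\item a finite connected $G$-arc-transitive graph of valency $k$,
\end{enumerate}
where each of the groups $L$ and $G$ has blocks of imprimitivity of size $m$.
\end{theorem}

The question is due to M\"{o}ller and Zemlji\v{c} (see \cite{MPV}), and the only earlier solution that we know is the one in \cite{MPV}. That proof reduces to prime $k$ by taking Cartesian powers. For odd primes, it equips a discrete Heisenberg group with an automorphism of order $k$ coming from an integral symplectic matrix, and then forms finite quotients that depend on the parity of $m$. The blocks come from the centre of the Heisenberg group.

As in \cite{MPV}, we use Cayley digraphs with a group automorphism that permutes the generators transitively and fixes an element of order $m$. The simplification is that this element need not be central, or even generate a normal subgroup. We can therefore take the automorphism to be a shift of coordinates, and the element to be a constant tuple. The construction does not depend on the arithmetic of $k$ or $m$, and it uses no outside results.

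Section~\ref{sec:shift} sets up this construction, and Sections~\ref{sec:cyclic} and~\ref{sec:dihedral} apply it to obtain the oriented digraphs and the graphs. The theorem is deduced in Section~\ref{sec:proof}.

\section{Some finite Cayley digraphs}

\subsection{The cyclic shift}
\label{sec:shift}
Let $R$ be a group generated by a set $S$. The Cayley digraph $\Cay(R,S)$ has the elements of $R$ as vertices and the pairs $(x,sx)$, for $x\in R$ and $s\in S$, as arcs. It is connected and has out-valency $|S|$. It is a graph if $S=S^{-1}$, and an oriented digraph if $S\cap S^{-1}=\emptyset$.

For a finite group $T$, let $\sigma$ be the automorphism of $T^k$ given by
$$(t_1,\ldots,t_k)^\sigma=(t_k,t_1,\ldots,t_{k-1}).$$
The arc-transitivity in the next lemma is a standard observation (see \cite{godsil}).

\begin{lemma}
\label{lem}
Let $S$ be an orbit of $\langle\sigma\rangle$ on $T^k$ and let $R=\langle S\rangle$. Suppose that $R$ contains a tuple with one entry $g$ of order $m$ and all other entries equal to $1$. Then $\Cay(R,S)$ is $G$-arc-transitive for a group $G$ having blocks of imprimitivity of size $m$.
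\end{lemma}

\begin{proof}
Since $\sigma$ preserves $S$, it preserves $R$. Let $G$ be the permutation group on $R$ generated by $\sigma$ and the right multiplications by elements of $R$. These are automorphisms of $\Cay(R,S)$, as they send an arc $(x,sx)$ to $(x^\sigma,s^\sigma x^\sigma)$ or to $(xr,sxr)$ with $r\in R$. The right multiplications are transitive on vertices, while $\langle\sigma\rangle$ fixes the vertex $1$ and is transitive on its set $S$ of out-neighbours. Hence $G$ is transitive on arcs.

The group $R$ contains all $k$ shifts of the given tuple, and so it contains their product $z=(g,\ldots,g)$. This element has order $m$ and is fixed by $\sigma$. Put $M=\langle z\rangle$. For $x,r\in R$, we have $(Mx)r=M(xr)$ and $(Mx)^\sigma=Mx^\sigma$. Thus the right cosets of $M$ in $R$ form a $G$-invariant partition into sets of size $m$.
\end{proof}

\subsection{$T$ cyclic}
\label{sec:cyclic}
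Let $k\geqslant 2$, let $T=\langle a\rangle$ be cyclic of order $3m$, and let $S$ consist of the $k$ shifts of $(a,1,\ldots,1)$. Since $a\neq a^{-1}$, we have $S\cap S^{-1}=\emptyset$, so $\Cay(R,S)$ is an oriented digraph of out-valency $k$. The group $R=\langle S\rangle$ contains $(a^3,1,\ldots,1)$, and $a^3$ has order $m$. Hence Lemma~\ref{lem} applies.

\subsection{$T$ dihedral}
\label{sec:dihedral}
Let $k\geqslant 3$ and let $T$ be the dihedral group of order $4m$, generated by involutions $a$ and $b$ whose product has order $2m$. Let $S$ consist of the shifts of
$$s=(a,b,1,\ldots,1).$$
The entry $a$ occurs exactly once in $s$, so $|S|=k$. Every element of $S$ is an involution, so $\Cay(R,S)$ is a graph of valency $k$. Since $k\geqslant 3$, we have $ss^\sigma=(a,ba,b,1,\ldots,1)$, and therefore $R=\langle S\rangle$ contains
$$(ss^\sigma)^2=(1,(ba)^2,1,\ldots,1).$$
As $(ba)^2$ has order $m$, Lemma~\ref{lem} applies again.

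\section{Proof of Theorem~\ref{main}}
\label{sec:proof}
The Cayley digraphs above are finite and connected. Section~\ref{sec:cyclic} therefore proves part~(1), and Section~\ref{sec:dihedral} proves part~(2) for $k\geqslant 3$. For part~(2) with $k=2$, take the cycle on $\ZZ_{3m}$ with its group of maps $x\mapsto \pm x+j$. This group is arc-transitive, and the three residue classes modulo $3$ are blocks of size $m$. \qed

\section{Concluding remarks}

\begin{remark}
Some ingredients are borrowed. The digraph in Section~\ref{sec:cyclic} is a Cartesian power of a directed cycle, and Cartesian powers with diagonal blocks appear in \cite[Section~3]{MPV}. Generating a Cayley graph by the orbit of one involution under an automorphism of a larger group is a common device; see \cite[Section~2]{GKLV} for a cubic example inside a generalised dihedral group. The calculation in Section~\ref{sec:dihedral} is an instance of the familiar fact that if the supports of two tuples share just one coordinate, then their commutator is supported on that coordinate.
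\end{remark}

\begin{remark}
The digraph in Section~\ref{sec:cyclic} has $(3m)^k$ vertices, and the graph in Section~\ref{sec:dihedral} has $(2m)^k$. To see the latter, put $g=(ba)^2$. Then $R$ contains $\langle g\rangle^k$, and the images of the $k$ elements of $S$ are linearly independent in $(T/\langle g\rangle)^k\cong\ZZ_2^{2k}$. In particular, the blocks are always proper subsets of the vertex set.
\end{remark}

\begin{remark}
When $k$ is an odd prime, the graphs in \cite{MPV} have two further features, which Theorem~\ref{main} does not assert and which we do not recover: they have only $2m^k$ vertices, and their blocks are the orbits of a normal subgroup. In Section~\ref{sec:dihedral}, conjugation by $s$ sends $z=(g,\ldots,g)$ to $(g^{-1},g^{-1},g,\ldots,g)$, so $\langle z\rangle$ is not normal in $R$ when $m\geqslant 3$.
\end{remark}

\end{document}
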